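\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title[TUNNELING ALONG THE ZERO CURVE OF A MAGNETIC FIELD]{TUNNELING ALONG THE ZERO CURVE OF A MAGNETIC FIELD WITH ARBITRARY VARIATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

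\begin{abstract}
We study the semiclassical magnetic Laplacian on a surface when the field vanishes along closed curves. A tunneling formula was available only when the first non-zero normal derivative of the field is almost constant. We remove this restriction for every order of vanishing, and compute the interaction between any number of identical wells at each low-lying level. The result applies to an open and dense set of smooth fields with zero mean. It gives the splitting in a symmetric double well, and the lengths of the first Bloch bands when the field is periodic and the zero curve is unbounded. The main step is a global theorem on the complex dispersion relation of the Montgomery operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
When a quantum particle can sit in several identical wells, its energy levels come in clusters. The exponentially small distances inside a cluster measure how fast the particle passes from one well to another. For $-\hbar^2\Delta+V$, Helffer and Sj\"ostrand \cite{HS} computed these distances in terms of the Agmon metric $(V-E)\,dx^2$. When the wells are created by a magnetic field alone, no such metric can be read off the operator.

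The first purely magnetic tunneling formula is due to Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR}, for a constant field and a Neumann boundary. Fournais, Helffer and Kachmar \cite{FHK} then treated a magnetic step, and the effect of the flux in the presence of rotational symmetry is studied in \cite{HKS}. Smooth variable fields have been handled under additional restrictions: radial wells in \cite{FMR}, partial analyticity and mild variations in \cite{FGMR}, and an almost constant normal derivative along a zero curve in the work of Abou Alfa \cite{AA}.

This paper solves the problem of \cite{AA} without smallness. Since a generic sign-changing field vanishes along curves, we obtain a purely magnetic tunneling formula under hypotheses which are open and dense in the $\mathcal C^\infty$ topology.

\subsection{Semiclassical magnetic Laplacian}
Let $M$ be a closed oriented Riemannian surface or the Euclidean plane. Let $\mathbf A$ be a smooth real one-form, with $d\mathbf A=B\,\mathrm{vol}$. In the plane we suppose that $\liminf_\infty|B|>0$. We consider
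\[
\mathcal L_\hbar=(-i\hbar d+\mathbf A+\hbar\omega)^*(-i\hbar d+\mathbf A+\hbar\omega)
\]
and its eigenvalues $\lambda_1(\hbar)\le\lambda_2(\hbar)\le\cdots$. Here $\omega$ is a closed real one-form, which will serve as a Bloch parameter. All estimates are uniform in $\omega$.

We suppose that $\{B=0\}$ is a non-empty finite union of disjoint smooth closed curves, on which $B$ vanishes exactly to order $k\ge1$. Throughout,
\[
m=k+1,\qquad q=\frac1{k+2},\qquad h=\hbar^q,\qquad D=-i\partial.
\]
Near each curve we use the arc length $s$ and the signed distance $t$, oriented so that $d\mathbf A=(\gamma(s)t^k+\cO(t^{k+1}))\,ds\wedge dt$ with $\gamma>0$. The transverse model is the Montgomery operator \cite{Mo}
\[
\fh_\xi=D_t^2+\Big(\xi-\frac{t^m}{m}\Big)^2\quad\text{on }L^2(\R).
\]
For real $\xi$, its lowest eigenvalue $\nu(\xi)$ has a unique minimum $\nu_0=\nu(\xi_0)>0$. This minimum is non-degenerate, and $\xi_0=0$ if $k$ is even \cite{He,HP,FP}. With $\gamma_0=\min\gamma$ and $E_0=\gamma_0^{2q}\nu_0$, one has $\lambda_1(\hbar)\sim E_0\hbar^{2-2q}$, and the minima of $\gamma$ act as wells. We refer to \cite{HM,HK,DR,Be} for the low-lying spectrum and for spectral gaps in the periodic case.

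The WKB constructions of \cite{BKW} lead to the eikonal equation
\begin{equation}\label{eik}
\gamma(s)^{2q}\,\nu\big(\gamma(s)^{-q}\fw(s)\big)=E_0,
\end{equation}
whose solutions are not real away from the wells. The function $\nu$ extends holomorphically to some strip \cite{Hol}, so \eqref{eik} can be solved if $\|1-\gamma_0/\gamma\|_\infty$ is small. This is the hypothesis of \cite{AA}. For a general $\gamma$ two things could go wrong. The solution could meet a branch point, or another solution could come closer to the real axis and take over the tunneling.

\subsection{Main results}
Our first theorem excludes both possibilities. Call $\xi\in\mathbb C$ a \emph{root at energy $E$} if $\fh_\xi-E$ has a non-trivial kernel. The kernel is then spanned by one function $v$, and the root is \emph{simple} if $\int(\xi-t^m/m)v^2dt\neq0$.

\begin{theorem}\label{thmA}
Let $k\ge1$ and $0\le E<\nu_0$. The strip $|\Im\xi|\le\sqrt{2(\nu_0-E)}$ contains exactly two roots at energy $E$. They are simple and complex conjugate, and the upper one $\xi(E)$ satisfies
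\[
\nu_0-E\le(\Im\xi(E))^2<2(\nu_0-E).
\]
Moreover $\xi(E)=Z(i\sqrt{\nu_0-E})$, where $Z$ is holomorphic near $i[-\sqrt{\nu_0},\sqrt{\nu_0}]$ and real on the real axis, with $Z(0)=\xi_0$ and $Z'(0)=\sqrt{2/\nu''(\xi_0)}$. If $k$ is odd, $v$ is even. If $k$ is even, $\Re\xi(E)=0$.
\end{theorem}

The roots at $E=0$ are the nonlinear eigenvalues of Pham The Lai--Robert \cite{PR} and Christ \cite{Ch}, which obstruct analytic hypoellipticity. The theorem shows that the one closest to the real axis in the upper half-plane is unique and simple, and is joined analytically to $\xi_0$.

For $0\le E\le E_0$, with $\xi(\nu_0)=\xi_0$, we can now set
\[
\fw(s,E)=\gamma(s)^q\,\xi\big(E\gamma(s)^{-2q}\big)=x(s,E)+iy(s,E).
\]
When $E$ is not displayed, it equals $E_0$. The magnetic Agmon metric is $y(s)\,ds$.

\begin{hyp}\label{hyp}
The minimum of $\gamma$ on $\{B=0\}$ is attained at $N\ge1$ points $s_1<\dots<s_N$. They lie on one component $\Gamma$, of length $L$, and the numbers $\gamma''(s_j)$ are equal and positive.
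\end{hyp}

Put $s_{j+N}=s_j+L$ and $\vartheta=\int_\Gamma(\hbar^{-1}\mathbf A+\omega)$. For an integer $n\ge0$, define
\begin{gather*}
\zeta=\Big(\frac{2q\,\nu_0\,\gamma_0^{2q-1}\gamma''(s_1)}{\nu''(\xi_0)}\Big)^{1/2},\qquad \Omega=\nu''(\xi_0)\zeta,\qquad e_n=\Big(n+\frac12\Big)\Omega,\\
\mathrm S_j=\int_{s_j}^{s_{j+1}}y\,ds,\qquad
\mathrm A_j=\lim_{\epsilon\to0}\epsilon\exp\Big(-\frac\Omega2\int_{s_j+\epsilon}^{s_{j+1}-\epsilon}\partial_Ey\,ds\Big).
\end{gather*}
The limit is finite and positive, because $\partial_Ey=-(\Omega|s-s_j|)^{-1}+\cO(1)$ near each well. Finally, let $\mathrm S=\min_j\mathrm S_j$ and
\begin{gather*}
T_j=\frac{\Omega(2\zeta)^n}{n!}\sqrt{\frac\zeta\pi}\;\mathrm A_j^{2n+1}\,h^{\frac12-n}e^{-\mathrm S_j/h},\\
\phi_j=\int_{s_j}^{s_{j+1}}\Big(\frac xh+e_n\partial_Ex-\frac{\fr}{\fV}\Big)ds.
\end{gather*}
The function $\fr/\fV$ is defined in \eqref{Vr}. It is real, bounded and independent of $h$, and it vanishes if $k$ is odd.

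\begin{theorem}\label{thmB}
Under Assumption \ref{hyp}, fix $n\ge0$. There are $N$-periodic sequences $\mu_j\in\R$ and $w_j\in\mathbb C$, independent of $\omega$, with
\[
\mu_j=E_0+e_nh+\cO(h^2),\qquad w_j=(-1)^{n+1}T_je^{i\phi_j}(1+\cO(h)),
\]
such that the following holds. Up to $\cO(e^{-3\mathrm S/(2h)})$, the numbers $\hbar^{2q-2}\lambda_{nN+i}(\hbar)$, $1\le i\le N$, are the eigenvalues of
\[
(Jc)_j=\mu_jc_j+w_{j-1}c_{j-1}+\overline{w_j}\,c_{j+1},
\]
acting on the sequences such that $c_{j+N}=e^{i\vartheta}c_j$.
\end{theorem}

The first corollary covers the setting of \cite{AA}.

\begin{cor}\label{corC}
Suppose that $M=\R^2$, that Assumption \ref{hyp} holds with $N=2$, and that $B$ is invariant under a reflection which exchanges the wells. With $\Theta=\phi_1+\phi_2-\vartheta$,
\[
\lambda_{2n+2}-\lambda_{2n+1}=2\hbar^{2-2q}\Big(\big|T_1e^{i\Theta/2}+T_2e^{-i\Theta/2}\big|+\cO\big(h(T_1+T_2)\big)\Big).
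\]
In particular, if $\mathrm S_1<\mathrm S_2$,
\[
\lambda_2-\lambda_1=2\Omega\sqrt{\zeta/\pi}\;\mathrm A_1\,\hbar^{\frac{4k+5}{2k+4}}\,e^{-\mathrm S_1/\hbar^{1/(k+2)}}\big(1+\cO(\hbar^{\frac1{k+2}})\big).
\]
\end{cor}

The second corollary needs no symmetry. Let $B$ be periodic on $\R^2$ with zero mean. The Bloch fibers of the magnetic Laplacian are the operators $\mathcal L_\hbar$ on the torus, where $\omega$ is the constant form given by the quasi-momentum.

\begin{cor}\label{corD}
Suppose that Assumption \ref{hyp} holds on the torus with $N=1$. If $\Gamma$ is not contractible, the band function of index $n+1$ is
\[
\lambda_{n+1}=\hbar^{2-2q}\big(\mu_1+2(-1)^{n+1}T_1\cos(\phi_1-\vartheta)+\cO(hT_1)\big),
\]
and the band has length $4\hbar^{2-2q}T_1(1+\cO(h))$. If $\Gamma$ is contractible, the length is $\cO(e^{-c/\sqrt\hbar})$ for some $c>0$.
\end{cor}

\begin{rmk}\upshape
\begin{enumerate}
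\item On a closed surface, Assumption \ref{hyp} with $k=N=1$ holds for an open and dense set of smooth fields with zero mean. It only asks that $0$ be a regular value of $B$, and that $|dB|$ have a unique and non-degenerate minimum on $\{B=0\}$.
\item The exponent $\mathrm S_j$ lies between $1$ and $\sqrt2$ times $\int_{s_j}^{s_{j+1}}(\nu_0\gamma^{2q}-E_0)^{1/2}ds$. The amplitude $T_j$ depends only on $k$ and $\gamma$, and not on the curvature.
\item The arXiv version of \cite{AA} has the power $\hbar^{(2k+3)/(k+2)}$ in place of $\hbar^{(4k+5)/(2k+4)}$. The two WKB states each carry a normalizing factor $h^{-1/4}$, which is not kept in the interaction term there. Gaps in the coercivity argument of \cite{AA} are pointed out in the introduction of \cite{FGMR}. We use no result of \cite{AA}.
\item We do not treat tunneling between different components of the zero set, or between crossing points as in \cite{DMR}.
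\end{enumerate}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{s2} reduces the problem to a cylinder, and Section \ref{s3} proves Theorem \ref{thmA}. Section \ref{s4} contains the optimal Agmon estimates. In place of the Grushin problem and the Fefferman--Phong inequality of \cite{BHR,AA,FGMR}, we multiply the transverse resolvent by the quadratic polynomial which vanishes at the two roots. This leads to an ordinary Schr\"odinger operator, for any $\gamma$. The last two sections follow the WKB scheme of \cite{BKW} and the interaction matrix method of \cite{HS}.

\section{A reduction to a neighborhood of the zero curve}\label{s2}

Let $Q$ be the quadratic form of $\mathcal L_\hbar$. Choose a smooth function $g$ with $|g|\le1$ and $|dg|\le C/h$, equal to $\operatorname{sgn}B$ at distance at least $h$ from $\{B=0\}$. Commuting the two components of the magnetic gradient gives
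\[
\hbar\int gB|u|^2\le Q(u)+\hbar\|u\,dg\|\,Q(u)^{1/2}.
\]
Since $\hbar h^k=\hbar^2h^{-2}=\hbar^{2-2q}$, we obtain
\begin{equation}\label{low}
\hbar\int|B||u|^2\le C\big(Q(u)+\hbar^{2-2q}\|u\|^2\big).
\end{equation}
Thus $Q\ge c\hbar$ away from the zero set, and the essential spectrum lies above $c\hbar$. Fix a small $t_0>0$. As in \cite{HM}, apply Agmon's identity with a weight $e^{\Psi/\sqrt\hbar}$, where $\Psi$ has small gradient, vanishes for $|t|\le t_0/4$ and is a positive constant outside $\{|t|<t_0/2\}$. By \eqref{low}, the normalized eigenfunctions of energy $\cO(\hbar^{2-2q})$ are $\cO(e^{-c/\sqrt\hbar})$ in form norm outside $\{|t|<t_0/2\}$.

Near a component $\Gamma$, the metric is $dt^2+b(s,t)^{-1}ds^2$, and $\mathbf A+\hbar\omega$ is gauge equivalent to $(\hbar\vartheta/L-\alpha(s,t)t^m/m)\,ds$ with $\alpha(s,0)=\gamma(s)$. We conjugate by the square root of the Jacobian and by $e^{i\vartheta s/L}$, set $t=h\tau$, and divide by $\hbar^{2-2q}$. The operator becomes
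\begin{equation}\label{model}
\N=D_\tau^2+\Pi\,b(s,h\tau)\,\Pi+h^2W(s,h\tau),\qquad\Pi=hD_s-\alpha(s,h\tau)\frac{\tau^m}m,
\end{equation}
acting on functions such that $u(s+L,\tau)=e^{i\vartheta}u(s,\tau)$. To extend the coefficients to all $t$, we replace $t$ in their arguments by $t\chi_0(t/t_0)$, where the cutoff $\chi_0$ equals $1$ on $[-1,1]$. Then $\alpha,b,W$ are real, smooth, $L$-periodic in $s$ and bounded with all their derivatives. For small $t_0$,
\[
\alpha(s,0)=\gamma(s),\qquad b(s,0)=1,\qquad b\ge\tfrac12,\qquad\alpha+\tfrac tm\partial_t\alpha\ge c>0.
\]
Any operator \eqref{model} with these properties is called a \emph{model}. Norms are taken over one period, and scalar products are linear in the first variable.

The proof of \eqref{low} gives
\begin{equation}\label{low2}
\|\av\tau^{k/2}u\|^2\le C\big(\|D_\tau u\|^2+\|\Pi u\|^2+\|u\|^2\big).
\end{equation}
Hence a model has compact resolvent and satisfies the same normal decay estimate as $\mathcal L_\hbar$. By Agmon's identity and elliptic regularity, its eigenfunctions belong to the space $\mathcal D$ of smooth $\vartheta$-periodic functions of $s$ with values in $\mathcal S(\R_\tau)$. Cutting off the eigenfunctions of either operator to $|t|\le t_0$ and using the min-max principle, we get the following statement.

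\begin{prop}\label{red}
Let $\N^\oplus$ be the direct sum of the models of the components of $\{B=0\}$. If $i$ is fixed and $\lambda_i(\N^\oplus)=\cO(1)$, then
$\lambda_i(\hbar)=\hbar^{2-2q}\lambda_i(\N^\oplus)+\cO(e^{-c/\sqrt\hbar})$.
\end{prop}

Since $q\le1/3$, this error is smaller than $e^{-C/h}$ for every $C$.

\section{The generalized Montgomery operator and the eikonal equation}\label{s3}

Theorem \ref{thmA} is invariant under dilation. In this section we therefore take $\fh_\xi=D_t^2+(\xi-a)^2$ with $a=t^m$, and keep the notation $\nu,\nu_0,\xi_0$. For a normalized function $u$, write $\av F=\int F|u|^2$ and
\[
K=\|u'\|^2,\qquad x=\av a,\qquad V=\av{(a-x)^2}.
\]
For real $\xi$ we have
\begin{equation}\label{KV}
\av{\fh_\xi u,u}=K+V+(x-\xi)^2,\qquad\text{hence}\qquad K+V\ge\nu(x)\ge\nu_0.
\end{equation}
Let $u_0>0$ be the normalized ground state of $H_0=\fh_{\xi_0}-\nu_0$. For $u=u_0$, the Feynman--Hellmann and virial identities give
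\[
x=\xi_0,\qquad V=\frac{\nu_0}{m+1},\qquad K=\frac{m\nu_0}{m+1}.
\]
Let $\mathcal H$ be $L^2(\R)$ if $m$ is odd, and the subspace of even functions if $m$ is even. Let $G$ be the bottom of the spectrum of $H_0$ on $\mathcal H\cap u_0^\perp$. This space contains $f=(a-\xi_0)u_0$, and we set
\begin{equation}\label{mT}
\fm(T)=4\av{(H_0-T)^{-1}f,f}\le\frac{4\nu_0}{(m+1)(G-T)},\qquad0\le T<G.
\end{equation}
The function $\fm$ is increasing and convex. The identity $\nu''(\xi_0)=2(1-\fm(0))$ is the basis of the non-degeneracy proofs in \cite{HP,FP}. We shall need $\fm$ at finite values of $T$.

\subsection{Estimates for real parameters}

\begin{lemma}\label{real}
For every $m\ge2$ there is $\rho\ge\nu_0/3$ such that:
\begin{enumerate}
\item[(a)] $\nu_0+\rho<G$, $\fm(\nu_0)<\frac12$ and $\fm(\nu_0+\rho)<1$;
\item[(b)] if $u\in\mathcal H$ and $K+V\le2\nu_0$, then $(x-\xi_0)^2\le\rho$;
\item[(c)] if $m$ is even and $u$ is odd, then $K+V>2\nu_0$.
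\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: upper bounds on $\nu_0$.} For $u$ proportional to $(r-t^2)_+^2$, we have $K=3/r$ and $\av{t^{2j}}=r^j\prod_{i=0}^{j-1}\frac{2i+1}{2i+11}$. We use \eqref{KV}, and bound $V$ by $\av{t^{2m}}$ when $m\ge3$. This gives
\begin{equation}\label{table}
\begin{array}{c|ccccc}
m&2&3&4&5&\ge6\\\hline
r&5&7/2&3&3&1\\
\nu_0\le&0.92&1.157&1.24&1.34&3.01
\end{array}
\end{equation}

\emph{Step 2: bounds on $x$.} Suppose first that $m$ is odd or that $u$ is odd. Integrating $(a-x)(|u|^2)'$ by parts, on each half-line in the second case, gives
\begin{equation}\label{comm}
\av{|a'|}\le2\sqrt{KV}.
\end{equation}
H\"older's inequality gives $|x|^{m+1}\le\av{|a'|/m}^m(x^2+V)$, and one has $8(KV)^{3/2}V\le0.57(K+V)^4$. So, for $m\ge3$ and $K+V\le2\nu_0$,
\[
m^m|x|^{m+1}\le(2\nu_0)^m(x^2+1.14\,\nu_0).
\]
With \eqref{table}, this implies
\begin{equation}\label{xodd}
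x^2\le1.042\quad\text{if }m=3,\qquad x^2<0.6\,\nu_0\quad\text{if }m\ge4.
\end{equation}
Indeed, for $m=3$ we have $27x^4\le2.314^3(x^2+1.319)$. For $m\ge4$, the inequality $x^2\ge0.6\,\nu_0$ would give $\nu_0^{(m+1)/2}\ge(m/2)^m0.6^{(m-1)/2}/2.9$. The right side exceeds $2.5$ for $m=4$, $12$ for $m=5$, and $5.4^{m/2}/2.25$ for $m\ge6$. Each case contradicts \eqref{table}.

Suppose now that $m$ is even, so that $x>0$. Put $P=a-x$ and $\ell=x^{1/m}$, and let $g$ be the odd function equal to $P\min(1,t/\ell)$ for $t\ge0$. Then $\av{g'}\le2\sqrt{KV}$. Where $P<0$ we have $\ell g'=mx+(m+1)P$. Where $P>0$ we have
\[
\ell g'=mx\Big(1+\frac Px\Big)^{1-1/m}\ge mx+(m-1)P-\frac{(m-1)P^2}{2mx}.
\]
Since $\av P=0$ and $\av{|P|}\le\sqrt V$, we obtain
\begin{equation}\label{xeven}
x^{-1/m}\Big(mx-\sqrt V-\frac{(m-1)V}{2mx}\Big)\le2\sqrt{KV}.
\end{equation}
The left side increases with $x$, so $x$ may be replaced there by any smaller positive number.

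\emph{Step 3: spectral gaps.} We use Barta's inequality: if $\varphi>0$ on $(0,\infty)$, then $\fh_{\xi_0}\ge\fh_{\xi_0}\varphi/\varphi$ on odd functions. Let $Y=-u_0'/u_0$ and $p=a-\xi_0$, so that $Y'=Y^2+\nu_0-p^2$. On $[0,\infty)$, the function $(Y-p)u_0e^{-\int_0^tp}$ is non-negative at $0$ and tends to $0$ at infinity. Its derivative $(\nu_0-a')u_0e^{-\int_0^tp}$ is first positive and then negative. Hence $Y\ge p$. As $p\ge-\xi_0$, it follows that $Y'\ge\kappa:=\nu_0-\xi_0^2$ and $Y\ge\kappa t$. The choice $\varphi=tu_0$ gives
\begin{equation}\label{gap}
H_0\ge2\kappa\quad\text{on odd functions},\qquad G\ge4\kappa\quad\text{if $m$ is even}.
\end{equation}
For the second bound, write $H_0=(\partial+Y)^*(\partial+Y)$. Its non-zero even spectrum is the odd spectrum of $(\partial+Y)(\partial+Y)^*=H_0+2Y'$.

\emph{Step 4: odd $m$.} Here $\xi_0=0$, the function $f$ is odd, and $G$ is the bottom of the odd spectrum of $H_0$. Suppose that $H_0-T\ge c(T)t^{m-1}$ on odd functions, with $c(T)>0$. Then $T<G$ and $\fm(T)\le4c(T)^{-1}\int t^{m+1}u_0^2$. Testing the inequality for $T=0$ on $tu_0$, for which $\av{H_0tu_0,tu_0}=1$, we get
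\[
\fm(T)\le\frac4{c(0)c(T)}.
\]

Let $m\ge5$. The choice $\varphi=te^{-t^{m+1}/(m+1)}$ gives $\fh_0\ge(m+2)t^{m-1}$ on odd functions, while $\fh_0\ge3\nu_0$ there by \eqref{gap}. A convex combination gives $c(T)=(m+2)(2-T/\nu_0)/3$. Hence $\fm(T)\le18/(49(2-T/\nu_0))$, and $\rho=0.6\,\nu_0$ works by \eqref{xodd}.

Let $m=3$. For $\varphi=te^{-\lambda t^2/6-\beta t^4/4}$ with $0<\beta<1$,
\begin{align*}
\frac{\fh_0\varphi}\varphi&=\lambda+\Big(5\beta-\frac{\lambda^2}9\Big)t^2-\frac{2\lambda\beta}3t^4+(1-\beta^2)t^6\\
&\ge\lambda+\Big(5\beta-\frac{\lambda^2}{9(1-\beta^2)}\Big)t^2.
\end{align*}
Take $\rho=1.042$ and $\lambda=\nu_0+T$. With $\beta=7/8$ we get $c(0)=3.74$. With $\beta=2/3$ we get $c(\nu_0)=2.26$ and $c(\nu_0+\rho)=1.08$. This proves (a), and (b) is \eqref{xodd}.

\emph{Step 5: even $m\ge4$.} Let $\sigma^2=\nu_0/(m+1)$. If $\xi_0\ge\sigma$, then \eqref{xeven} for $u_0$ gives $\sigma^{1+1/m}\ge(m-\frac32)/(2\sqrt m)$. This is false, since $\sigma\le0.5$ for $m=4$ and $\sigma\le0.66$ for $m\ge6$. So $\xi_0^2<0.2\,\nu_0$, $\kappa>0.8\,\nu_0$ and $G>3.2\,\nu_0$. By \eqref{mT}, (a) holds with $\rho=1.4\,\nu_0$.

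If $K+V\le2\nu_0$ and $x^2\ge\rho$, then \eqref{xeven} gives $(m-1.91)\rho^{(m-1)/(2m)}\le2\nu_0$. Hence $\nu_0^{(m+1)/(2m)}\ge0.567(m-1.91)$, which contradicts \eqref{table}. As $x$ and $\xi_0$ are positive, (b) follows.

If $u$ is odd and $K+V\le2\nu_0$, then \eqref{KV} and \eqref{xodd} give $\av{H_0u,u}<1.6\,\nu_0<2\kappa$. This contradicts \eqref{gap} and proves (c).

\emph{Step 6: $m=2$.} For odd $u$, \eqref{comm} gives
\[
K+V\ge\tfrac12K+\sqrt{2KV}\ge\tfrac12K+\sqrt2\av{|t|}\ge2.33,
\]
because the first zero of the Airy function is $-2.338\ldots$ This proves (c). It also gives $H_0\ge1.41$ on odd functions. Testing on $tu_0$, we get $\xi_0=\int t^2u_0^2\le0.71$. The uncertainty principle $4\|u_0'\|^2\xi_0\ge1$ gives $\xi_0\ge0.4$.

If $K+V\le1.84$ and $x\ge1.85$, then \eqref{xeven} gives
\begin{align*}
3.7&\le\sqrt V+\frac V{7.4}+2\sqrt{1.85KV}\\
&\le\frac{1+V}2+\frac V{7.4}+1.72K+1.08V\le\frac12+1.72(K+V)<3.7.
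\end{align*}
So (b) holds with $\rho=(1.85-\xi_0)^2$.

Finally $(t^2-\xi_0)^2\ge2t^2-2\xi_0-1$. Comparing third eigenvalues with the harmonic oscillator, we get $G\ge5\sqrt2-1-2\xi_0-\nu_0\ge5.15-2\xi_0$. Thus $G>11\nu_0/3$ and $G>7\nu_0/3+\rho$. By concavity, the latter inequality only needs to be checked for $\xi_0=0.4$ and $\xi_0=0.71$. Now \eqref{mT} gives (a).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Put $\delta=\nu_0-E\in(0,\nu_0]$. There is no real root. Let $\xi$ be a root, let $y=\Im\xi$, and let $u$ be a normalized element of the kernel. The imaginary and real parts of $\av{(\fh_\xi-E)u,u}=0$ give
\[
\Re\xi=x,\qquad K+V=E+y^2.
\]
In particular $y^2\ge\delta$. If $y^2\le2\delta$, then $K+V\le2\nu_0$. When $m$ is even, $u$ is even or odd. So Lemma \ref{real} shows that $u\in\mathcal H$ and that $X=x-\xi_0$ satisfies $X^2\le\rho$.

\emph{No root satisfies $y^2=2\delta$.} Suppose the contrary, and put $z=X+iy$ and $T=\delta+X^2<G$. By \eqref{KV}, $\av{H_0u,u}=T$. Writing $u=cu_0+u^\perp$, this means
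\[
\av{(H_0-T)u^\perp,u^\perp}=T|c|^2,
\]
and so $c\ne0$. We have $\fh_\xi-E=H_0+\delta+z^2-2z(a-\xi_0)$. Testing the equation against $u_0$ gives $(\delta+z^2)c=2z\av{u^\perp,f}$. The Cauchy--Schwarz inequality for the form $H_0-T$ now yields
\[
|\delta+z^2|^2\le\fm(T)\,T\,|z|^2.
\]
With $r=X^2/\delta$, this reads
\begin{equation}\label{key}
R(r):=\frac{1+6r+r^2}{(1+r)(2+r)}\le\fm\big(\delta(1+r)\big).
\end{equation}
If $r\ge1/3$, then $R(r)\ge1>\fm(\nu_0+\rho)\ge\fm(T)$, which contradicts \eqref{key}. If $r\le1/3$, then
\[
R(r)-\frac{1+3r}2=\frac{r(1-3r)(3+r)}{2(1+r)(2+r)}\ge0.
\]
On the other hand $\fm(\nu_0)<1/2$ and $\fm(4\nu_0/3)<1$, so convexity gives $\fm(\nu_0(1+r))<(1+3r)/2$. This again contradicts \eqref{key}.

\emph{Counting the roots.} The operators $\fh_\xi-E$ form a holomorphic Fredholm family with a fixed domain. We have shown that the roots with $0\le y\le\sqrt{2\delta}$ stay in a bounded set and never meet the boundary of this strip. By the operator version of Rouch\'e's theorem \cite{GS}, their total multiplicity does not depend on $\delta\in(0,\nu_0]$.

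As $\delta\to0$, these roots tend to $\xi_0$, since $\nu(x)\le\nu_0+\delta$. Near $\xi_0$ they are the solutions of $\nu(\xi)=E$, with $\nu$ holomorphic. These solutions are $Z(\pm i\sqrt\delta)$, where $Z$ is the local inverse of $\sqrt{\nu-\nu_0}$. They are simple, and
\[
y^2\sim\frac\delta{1-\fm(0)},\qquad\fm(0)<\frac12.
\]
The total multiplicity is therefore one.

The range of $\fh_\xi-E$ is $\{g:\int gv=0\}$. Hence multiplicity one means exactly that $\int(\xi-a)v^2\ne0$. By the implicit function theorem, the root and its kernel are analytic in $E$, which extends $Z$ along the segment. Complex conjugation gives the lower root. If $m$ is odd, $-\overline{\xi(E)}$ is also a root, so uniqueness gives $\Re\xi(E)=0$.\qed

\section{Optimal tangential Agmon estimates}\label{s4}

In this section $\N$ is an arbitrary model, with no hypothesis on the minima of $\gamma$. Constants are uniform in $\vartheta$. Set
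\begin{gather*}
\mathsf n(s,\xi)=D_\tau^2+(\xi-a_0)^2,\qquad a_0=\gamma(s)\tau^m/m,\\
\tn U=\|\av\tau^{2m+1}U\|+\|\av\tau^{m+1}hD_sU\|+\|D_\tau U\|.
\end{gather*}
A dilation transforms $\mathsf n(s,\xi)$ into $\gamma^{2q}\fh_{\gamma^{-q}\xi}$. By Theorem \ref{thmA}, the functions $x(s,E)$ and $y(s,E)^2$ are smooth in $(\gamma(s),E)$, and $y^2\ge\gamma^{2q}\nu_0-E$.

\begin{prop}\label{main}
Let $C_0>0$. There are $C>0$ and $\chi\in\mathcal C_c^\infty(\R)$, equal to $1$ near $x_0=\gamma_0^q\xi_0$, such that the following holds for small $h$. Let $0\le E\le E_0$ and $|\lambda-E|\le C_0h$. Let $\Phi(s)$ be smooth, real and periodic, with $|\Phi'|\le y(\cdot,E)$ and $|\Phi''|\le C_0$. For $u\in\mathcal D$, put
\[
U=e^{\Phi/h}u,\qquad\tilde U=\chi(hD_s)U,\qquad\mathcal R=\|\av\tau^{2m+1}e^{\Phi/h}(\N-\lambda)u\|.
\]
Then, with $x$ and $y$ taken at energy $E$,
\begin{gather}
\tn U\le C(\|\tilde U\|+\mathcal R),\label{E1}\\
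\|(hD_s-x)\tilde U\|^2+\int(y^2-\Phi'^2)|\tilde U|^2\le C(h\|\tilde U\|+\mathcal R)\|\tilde U\|.\label{E2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Normal estimates.} Let $j=2m+1$. Agmon's identity with the weight $\av\tau^je^{\Phi/h}$, together with \eqref{low2}, gives
\[
\|\av\tau^jD_\tau U\|+\|\av\tau^j\Pi U\|+\|\av\tau^{j+k/2}U\|\le C(\|\av\tau^jU\|+\mathcal R).
\]
By interpolation, $\|\av\tau^jU\|$ can be replaced by $\|U\|$ on the right. Hence $\tn U\le C(\|U\|+\mathcal R)$. Choose $0\le\chi\le1$ equal to $1$ on a large interval $[-\Xi,\Xi]$. Then $\|U-\tilde U\|\le\Xi^{-1}\tn U$, and \eqref{E1} follows.

\emph{Removing the poles.} Set
\[
p(s,\xi)=(\xi-x)^2+y^2,\qquad\mathsf Q(s,\xi)=p(s,\xi)\,(\mathsf n(s,\xi)-E)^{-1}.
\]
By Theorem \ref{thmA}, the only poles of the resolvent in $|\Im\xi|\le y$ are $x\pm iy$. They are simple if $y>0$, and they form one double pole if $y=0$. So $\mathsf Q$ is holomorphic near this closed strip, with values in the bounded operators on $L^2(\R_\tau)$.

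The bounds on $\mathsf Q$ are uniform. Indeed, fix a value of $(\gamma,E)$. Take a rectangle which contains in its interior the two roots and the part of the strip above $\operatorname{supp}\chi$, and whose closure contains no other root. By Rouch\'e's theorem the same is true for nearby values of $(\gamma,E)$, and the maximum principle bounds $\mathsf Q$ in the rectangle. The set of parameters is compact. It follows that
\[
\xi\longmapsto\mathsf R(s,\xi)=\chi(\xi)\,\mathsf Q(s,\xi+i\Phi'(s))
\]
is bounded in $\mathcal C_c^\infty(\R)$, uniformly in $s$, $E$ and $\Phi$. No derivative in $s$ will be needed.

\emph{Freezing the coefficients.} Fix $s_*$. Put $\Pi_\Phi=\Pi+i\Phi'(s)$ and
\[
\Pi_*=hD_s+i\Phi'(s_*)-\gamma(s_*)\tau^m/m.
\]
The difference $\varepsilon=\Pi_\Phi-\Pi_*$ is a function of size $\cO((h+|s-s_*|)\av\tau^{m+1})$, and $b-1=\cO(h\av\tau)$. We have
\[
\Pi_\Phi b\,\Pi_\Phi-\Pi_*^2=\Pi_*\big((b-1)\Pi_\Phi+\varepsilon\big)+\varepsilon b\,\Pi_\Phi.
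\]
Therefore
\begin{equation}\label{frozen}
(D_\tau^2+\Pi_*^2-E)U=e^{\Phi/h}(\N-\lambda)u+hD_sg_1+g_2,
\end{equation}
where
\[
|g_1|+|g_2|\le C(h+|s-s_*|)\big(\av\tau^{2m+1}|U|+\av\tau^{m+1}|hD_sU|\big).
\]
Apply the Fourier multiplier $\mathsf R(s_*,hD_s)$ to \eqref{frozen}, and evaluate at $s=s_*$. The left side becomes $(\mathsf P\tilde U)(s_*)$, where $\mathsf P$ is the differential operator with left symbol $p(s,\xi+i\Phi'(s))$. The convolution kernels of $\mathsf R(s_*,hD_s)$ and $\mathsf R(s_*,hD_s)hD_s$ have norm at most $Ch^{-1}\av{(s-s_*)/h}^{-3}$. Young's inequality in the variable $s_*$ gives
\[
\|\mathsf P\tilde U\|\le C(\mathcal R+h\tn U).
\]
Since $x'$ and $\Phi''$ are bounded, $\mathsf P=(hD_s-x+i\Phi')^2+y^2+\cO(h)$, where the remainder is a multiplication operator. Taking the real part of $\av{\mathsf P\tilde U,\tilde U}$ and using \eqref{E1}, we get \eqref{E2}.
\end{proof}

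\begin{cor}\label{agmon}
\textup{(i)} One has $\N\ge E_0-Ch$.

\textup{(ii)} Let $\Phi_0\ge0$ be smooth and periodic, with $|\Phi_0'|\le y$ and $\Phi_0\le Cy^2$. Let $C_0>0$. There are $R,C'>0$ such that, for small $h$, $|\lambda-E_0|\le C_0h$ and $u\in\mathcal D$,
\[
\tn{e^{\Phi_0/h}u}\le C'h^{-R}\big(\|u\|+\|\av\tau^{2m+1}e^{\Phi_0/h}(\N-\lambda)u\|\big).
\]
\end{cor}

\begin{proof}
For (i), note that $\N\ge-Ch^2$. If $\lambda<E_0$ is an eigenvalue, apply Proposition \ref{main} with $\Phi=0$ and $E=\max(\lambda,0)$. Since $y^2\ge E_0-E$, we get $E_0-E\le Ch$.

For (ii) we use the classical logarithmic correction of the weight. Let $\theta=R_1h$ and $\Phi=\Phi_0-\theta\log(1+\Phi_0/\theta)$. As $\Phi_0\ge0$ is smooth, $\Phi_0'^2\le C\Phi_0$, and so $\Phi''$ is bounded independently of $\theta$. Moreover
\[
y^2-\Phi'^2\ge\frac{\theta y^2}{\Phi_0+\theta}\ge c\,\theta\qquad\text{where }\Phi_0\ge\theta.
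\]
Let $\chi_1$ be a cutoff equal to $1$ on $\{\Phi_0\le\theta\}$ and supported in $\{\Phi_0\le2\theta\}$, with Lipschitz constant $\cO(h^{-1/2})$. Then $[\chi_1,\chi(hD_s)]=\cO(h^{1/2})$, so that
\[
\|\chi_1\tilde U\|\le C_{R_1}\|u\|+Ch^{1/2}\|U\|.
\]
By \eqref{E2},
\[
cR_1h\big(\|\tilde U\|^2-\|\chi_1\tilde U\|^2\big)\le C(h\|\tilde U\|+\mathcal R)\|\tilde U\|.
\]
For $R_1$ large and $h$ small, this and \eqref{E1} give $\tn U\le C(\|u\|+\mathcal R/h)$. We conclude by $e^{\Phi/h}\le e^{\Phi_0/h}\le Ch^{-R_1}e^{\Phi/h}$.
\end{proof}

\section{Single well and WKB expansions}\label{s5}

We now consider models whose function $\gamma$ satisfies Assumption \ref{hyp}.

\subsection{The transverse mode}
Choose a generator $\mathsf v_r$ of $\ker(\fh_{Z(ir)}-\nu_0+r^2)$ which is smooth in $r\in[-\sqrt{\nu_0},\sqrt{\nu_0}]$. We take $\mathsf v_0$ positive and normalized, and $\mathsf v_{-r}=\overline{\mathsf v_r}$. Let $I$ be a compact interval containing exactly one well $s_j$, which lies in its interior. Let $r(s)$ be the smooth square root of $\nu_0-E_0\gamma^{-2q}$ which has the sign of $s-s_j$. Put
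\[
\fw_j=\gamma^qZ(ir)=x+i\operatorname{sgn}(s-s_j)\,y,\qquad v(s,\tau)=\gamma^{q/2}\mathsf v_{r(s)}(\gamma^q\tau).
\]
Then $(\mathsf n(s,\fw_j)-E_0)v=0$, $\fw_j(s_j)=x_0$ and $\fw_j'(s_j)=i\zeta$. We write $v_0=v(s_j,\cdot)$.

The term of order $h$ in the symbol of $\N$ is
\[
\mathsf n_1(s,\xi)=\partial_tb(s,0)\,\tau(\xi-a_0)^2-2\partial_t\alpha(s,0)\frac{\tau^{m+1}}m(\xi-a_0).
\]
Define
\begin{equation}\label{Vr}
\varrho=\int v^2d\tau,\qquad\fV=2\int(\fw_j-a_0)v^2d\tau,\qquad\fr=\int\mathsf n_1(s,\fw_j)v^2d\tau.
\end{equation}
By Theorem \ref{thmA}, $\fV$ vanishes only at $s_j$. Differentiating the equation for $v$ gives $\varrho/\fV=\partial_E\fw_j$ away from $s_j$, and
\[
\fV=i\Omega(s-s_j)+\cO((s-s_j)^2),\qquad\varrho(s_j)=1.
\]
If $k$ is odd, $v$ is even and $\mathsf n_1$ is odd in $\tau$, so $\fr=0$. If $k$ is even, $\fw_j$ is purely imaginary, and a multiple of $v$ satisfies $v(-\tau)=\overline{v(\tau)}$. For this multiple, $\fV$ and $\fr$ are purely imaginary, and $\fr(s_j)=0$ by parity. In both cases $\fr(s_j)=0$, and $\fr/\fV$ is real and bounded.

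\subsection{Harmonic approximation}
Let $\mathsf H=\frac12\nu''(\xi_0)(D_\sigma^2+\zeta^2\sigma^2)$, whose eigenvalues are the $e_n$. For $u\in\mathcal D$, put
\[
u^{(j)}(\sigma,\tau)=h^{1/4}e^{-ix_0\sigma/\sqrt h}\,u(s_j+\sqrt h\,\sigma,\tau).
\]

\begin{lemma}\label{limit}
Let $e\in\R$. Suppose that, along a sequence $h\to0$, we have $\|u\|=1$ and $\|\av\tau^{2m+1}(\N-E_0-he)u\|=o(h)$. Then, along a subsequence, each $u^{(j)}$ converges weakly, locally in $\sigma$, to $\Psi_j\otimes v_0$ with $\Psi_j\in\ker(\mathsf H-e)$. The functions $\Psi_1,\dots,\Psi_N$ are not all zero.
\end{lemma}

\begin{proof}
Apply Proposition \ref{main} with $\Phi=0$ and $E=E_0$. The function $\tilde u=\chi(hD_s)u$ satisfies $\|\tilde u\|\ge c$ and $\tn{\tilde u}\le C$. Since $|x-x_0|\le Cy$, it also satisfies
\[
\|(hD_s-x_0)\tilde u\|+\|y\tilde u\|\le C\sqrt h.
\]
The function $y$ is comparable to the distance to the wells. Hence the $\tilde u^{(j)}$ are precompact locally in $\sigma$, and the mass of $\tilde u$ outside the regions $|\sigma|\le R$ is $\cO(R^{-2})$. Their limits are thus not all zero. The $u^{(j)}$ have the same weak limits, because $\chi=1$ near $x_0$.

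On test functions in the variables $(\sigma,\tau)$, the operator is
\[
\mathsf n+\sqrt h\,\partial_\xi\mathsf n\,D_\sigma+h\big(D_\sigma^2+\tfrac12\sigma^2\partial_s^2\mathsf n+\mathsf n_1\big)+\cO(h^{3/2}),
\]
with all symbols evaluated at $(s_j,x_0)$. The leading term shows that the limits have the form $\Psi_j\otimes v_0$. Let $v_1$ solve $(\mathsf n-E_0)v_1=-\partial_\xi\mathsf n\,v_0$. Test the equation against $gv_0+\sqrt h\,(D_\sigma g)v_1$ with $g\in\mathcal C_c^\infty(\R)$, and divide by $h$. Second order perturbation theory gives
\[
1+\av{\partial_\xi\mathsf n\,v_1,v_0}=\tfrac12\nu''(\xi_0),\qquad\av{\partial_s^2\mathsf n\,v_0,v_0}=\nu''(\xi_0)\zeta^2,
\]
and we know that $\av{\mathsf n_1v_0,v_0}=0$. In the limit we obtain $\av{\Psi_j,(\mathsf H-e)g}=0$.
\end{proof}

\subsection{WKB expansions}
Let $\varphi_j(s)=\int_{s_j}^s\fw_j$, so that $d_j=\Im\varphi_j$ is the Agmon distance to $s_j$. The transport operator is
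\[
\mathcal T=\fV D_s+\tfrac12(D_s\fV)+\fr-e_n\varrho.
\]

\begin{prop}\label{wkb}
There are $A\sim\sum_{i\ge0}h^iA_i$ in $\mathcal C^\infty(I;\mathcal S(\R))$ and $\mu=E_0+e_nh+\cO(h^2)$ such that
\[
e^{-i\varphi_j/h}(\N-\mu)e^{i\varphi_j/h}A=\cO(h^\infty)\quad\text{in }\mathcal C^\infty(I;\mathcal S(\R)).
\]
Here $A_0=F_jv$, where $\mathcal TF_j=0$ and $F_j\sim(s-s_j)^n$ at $s_j$. Moreover
\begin{equation}\label{norm}
\|e^{i\varphi_j/h}A\|^{-2}=\frac{(2\zeta)^n}{n!}\sqrt{\frac\zeta\pi}\;h^{-n-1/2}(1+\cO(h))=:C_h^2.
\end{equation}
\end{prop}

\begin{proof}
The conjugated operator expands as $\sum h^l\N_l$, with
\[
\N_0=\mathsf n(s,\fw_j),\qquad\N_1=D_s(\fw_j-a_0)+(\fw_j-a_0)D_s+\mathsf n_1(s,\fw_j).
\]
The equation $(\N_0-E_0)A=g$ can be solved, smoothly in $s$, if and only if $\int gv\,d\tau=0$. A direct computation gives $\int v\,(\N_1-e_n)(Fv)\,d\tau=\mathcal TF$.

Write $\mu\sim\sum h^i\mu^{(i)}$. The first solvability condition is $\mathcal TF_j=0$. At each later order, $A_i$ is known up to a term $Fv$, and the next condition has the form
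\[
\mathcal TF=\mu^{(i+1)}\varrho F_j+\text{known terms}.
\]
Now $\mathcal T(s-s_j)^l=\Omega(l-n)(s-s_j)^l+\cO((s-s_j)^{l+1})$, and $\fV\ne0$ away from $s_j$. So $F_j$ exists, and it does not vanish away from $s_j$. For the inhomogeneous equation, the only obstruction in Taylor series occurs at order $n$, and one choice of $\mu^{(i+1)}$ removes it. The flat remainder is removed by variation of constants, starting from $s_j$. Borel summation completes the construction.

Let $l\le n$ be the least value of $2i+i'$ for which $\partial_s^{i'}A_i(s_j,\cdot)\ne0$. The rescaling of $h^{-l/2-1/4}e^{i\varphi_j/h}A$ converges strongly to $P(\sigma,\tau)e^{-\zeta\sigma^2/2}$, where $P\ne0$ is a polynomial in $\sigma$ of degree at most $l$. By Lemma \ref{limit}, applied after a cutoff, this limit belongs to $\ker(\mathsf H-e_n)\otimes v_0$. Hence $l=n$, and $P$ is $v_0$ times the monic Hermite polynomial of degree $n$. This gives the leading term of \eqref{norm}. The relative error is $\cO(h)$, because Laplace's method gives an expansion of the squared norm in powers $h^{i+1/2}$ with $i$ an integer.
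\end{proof}

\begin{cor}\label{cluster}
For $1\le i\le N$, $\lambda_{nN+i}(\N)=E_0+e_nh+\cO(h^2)$, uniformly in $\vartheta$.
\end{cor}

\begin{proof}
The WKB states, cut off near the wells, give at least $N$ eigenvalues of this form. By Corollary \ref{agmon}(i) and Lemma \ref{limit}, every eigenvalue below $E_0+Ch$ equals $E_0+e_{n'}h+o(h)$ for some $n'$. If $N+1$ orthonormal eigenfunctions corresponded to the same $n'$ along a sequence, a normalized combination of them would have zero limit at all the wells. This contradicts Lemma \ref{limit}.
\end{proof}

\subsection{Single well operators}
Fix a small $\eta>0$, and let $I_j=[s_{j-1}+\eta,s_{j+1}-\eta]$ for $j\in\mathbb Z$. Let $\Sigma$ be a smooth function which is flat at $0$, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. Let $L'$ be a large multiple of $L$. We define a model $\N_j$, with period $L'$ and $\vartheta=0$, by multiplying $\alpha$ by $1+\Sigma(\operatorname{dist}(s,I_j+L'\mathbb Z))$.

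This model coincides with $\N$ over $I_j$, and $s_j$ is its only well. Let $\mu_j$ be its eigenvalue of index $n+1$. By Corollary \ref{cluster}, $\mu_j=E_0+e_nh+\cO(h^2)$, and $\mu_j$ is simple and at distance at least $ch$ from the other eigenvalues.

In this subsection $y$ and $d_j$ refer to $\N_j$. If $L'$ is large, there is a smooth $L'$-periodic function $\Phi_j$ with the following properties:
\begin{itemize}
\item $\Phi_j=d_j$ on $[s_{j-1},s_{j+1}]$, and $\Phi_j\ge\min d_j(s_{j\pm1})$ on the rest of the period;
\item $|\Phi_j'|\le y$, and $\Phi_j\le d_j-1$ near $s_j\pm L'/2$.
\end{itemize}
In particular $\Phi_j\le d_j$ on $[s_j-L'/2,s_j+L'/2]$, and $\Phi_j\le Cy^2$. Let $\psi_j$ be the WKB state on this interval, cut off near its ends and normalized.

\begin{prop}\label{approx}
There is a normalized eigenfunction $u_j$ of $\N_j$, with eigenvalue $\mu_j$, such that $\tn{e^{\Phi_j/h}(u_j-\psi_j)}=\cO(h^\infty)$.
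\end{prop}

\begin{proof}
The spectral theorem and the gap show that $\mu-\mu_j=\cO(h^\infty)$, and that $\|u_j-\psi_j\|=\cO(h^\infty)$ for a suitable $u_j$. By Proposition \ref{wkb}, $\av\tau^{2m+1}e^{\Phi_j/h}(\N_j-\mu_j)\psi_j=\cO(h^\infty)$ in $L^2$. It remains to apply Corollary \ref{agmon}(ii) to $u_j-\psi_j$.
\end{proof}

\section{Interaction matrix and tunneling effect}\label{s6}

Let $\N$ be the model of $\Gamma$. By Corollary \ref{agmon}(i), the models of the other components have their spectrum above $E_0+c$. In view of Proposition \ref{red} and Corollary \ref{cluster}, it suffices to prove Theorem \ref{thmB} for $\N$.

\subsection{The interaction matrix}
Let $\chi_j$ be a cutoff supported in $I_j$ and equal to $1$ on $[s_{j-1}+2\eta,s_{j+1}-2\eta]$. We make all choices invariant under $j\mapsto j+N$. On $\R^2$, set
\begin{gather*}
f_j=\chi_ju_j,\qquad g_j=(\N-\mu_j)f_j=[\N,\chi_j]u_j,\\
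w_j=\tfrac12\big(\av{g_j,f_{j+1}}+\av{f_j,g_{j+1}}\big).
\end{gather*}
Put $\varepsilon=e^{-4\mathrm S/(5h)}$. On $I_j\cap I_{j+1}$ we have $d_j+d_{j+1}=\mathrm S_j$. If $\eta$ is small, Proposition \ref{approx} therefore gives
\begin{gather*}
\|g_j\|=\cO(\varepsilon),\qquad\av{f_j,f_{j+1}}=\cO(\varepsilon),\\
\|f_j\|^2=1+\cO(\varepsilon^2),\qquad\av{g_j,f_j}=\cO(\varepsilon^2).
\end{gather*}
The supports of $f_i$ and $f_j$ are disjoint when $|i-j|\ge2$.

The map $\mathcal Ic=\sum_jc_jf_j$ sends the sequences with $c_{j+N}=e^{i\vartheta}c_j$ into $\mathcal D$. Let $\Lambda=\operatorname{diag}(\mu_j)$ and $\mathcal G=\mathcal I^*\mathcal I=1+\cO(\varepsilon)$. Then
\[
\mathcal I^*\N\mathcal I=\tfrac12(\Lambda\mathcal G+\mathcal G\Lambda)+(J-\Lambda)+\cO(\varepsilon^2).
\]
Let $\mathcal P$ be the spectral projection of $\N$ on the $N$ eigenvalues of Corollary \ref{cluster}. The rest of the spectrum is at distance at least $ch$ from the $\mu_j$, so $(1-\mathcal P)\mathcal I$ and $(1-\mathcal P)\N\mathcal I$ are $\cO(\varepsilon/h)$. Hence $\mathcal P\mathcal I(\mathcal I^*\mathcal P\mathcal I)^{-1/2}$ is unitary onto the range of $\mathcal P$, and it conjugates $\N$ to
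\[
\mathcal G^{-1/2}\,\mathcal I^*\N\mathcal I\,\mathcal G^{-1/2}+\cO(\varepsilon^2/h^2)=J+\cO(e^{-3\mathrm S/(2h)}).
\]

\subsection{The interaction term}
We have $[\N,\chi_j]=-ih(\chi_j'b\Pi+\Pi b\chi_j')$, and so
\[
\av{g_j,f_{j+1}}=-ih\int_{s>s_j}\chi_j'\,b\,\big(\Pi u_j\,\overline{u_{j+1}}+u_j\,\overline{\Pi u_{j+1}}\big)\,ds\,d\tau.
\]
By Proposition \ref{approx}, we may replace $u_j$ and $u_{j+1}$ by the WKB states, with an error $\cO(h^\infty)e^{-\mathrm S_j/h}$. Between the two wells, $\fw_j=\fw$ and $\fw_{j+1}=\overline\fw$, and the transverse modes are $v$ and $\overline v$. Therefore
\[
\av{g_j,f_{j+1}}=-ihC_h^2\,e^{\frac ih\int_{s_j}^{s_{j+1}}\fw}\int_{s>s_j}\chi_j'\,\big(\fV F_j\overline{F_{j+1}}+\cO(h)\big)\,ds.
\]

We extend $F_j$ and $F_{j+1}$ to the whole interval $(s_j,s_{j+1})$ as solutions of the transport equations of $\N$. On this interval $\fV$ is a non-vanishing function of $\gamma(s)$ alone. It thus has a continuous square root which is equivalent to the same quantity $\sqrt{i\Omega\epsilon}$ at $s_j+\epsilon$ and at $s_{j+1}-\epsilon$. The transport equations read
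\[
(\sqrt\fV F_j)'=\beta\sqrt\fV F_j,\qquad(\sqrt\fV\,\overline{F_{j+1}})'=-\beta\sqrt\fV\,\overline{F_{j+1}},
\]
where $\beta=ie_n\partial_E\fw-i\fr/\fV$. So $\fV F_j\overline{F_{j+1}}$ is constant. The behavior of $F_j$ and $F_{j+1}$ at their wells shows that this constant is
\[
(-1)^ni\Omega\lim_{\epsilon\to0}\epsilon^{2n+1}\exp\int_{s_j+\epsilon}^{s_{j+1}-\epsilon}\beta\,ds=(-1)^ni\Omega\,\mathrm A_j^{2n+1}e^{i\int_{s_j}^{s_{j+1}}\Im\beta}.
\]
Here we used that $\fr/\fV$ is real, so that $\Re\beta=-e_n\partial_Ey$. Since $\int_{s>s_j}\chi_j'=-1$, \eqref{norm} gives
\[
\av{g_j,f_{j+1}}=(-1)^{n+1}T_je^{i\phi_j}(1+\cO(h)).
\]
The term $\av{f_j,g_{j+1}}$ is $ih$ times the same integral, with $\chi_{j+1}'$ in place of $\chi_j'$ and over $s<s_{j+1}$. As $\int_{s<s_{j+1}}\chi_{j+1}'=1$, it has the same asymptotics. This proves Theorem \ref{thmB}.\qed

\subsection{Proof of the corollaries}
In Corollary \ref{corC}, choose the origin of $s$ so that $s_1=-s_2$. The coefficients $\alpha,b,W$ are then even in $s$. The antiunitary map $u\mapsto\overline{u(-s,\tau)}$ intertwines $\N_1$ and $\N_2$, so $\mu_1=\mu_2$. The eigenvalues of $J$ are $\mu_1\pm|w_1+\overline{w_2}e^{i\vartheta}|$, and the formula follows.

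In Corollary \ref{corD}, $J$ is the number $\mu_1+2\Re(w_1e^{-i\vartheta})$. If $\Gamma$ is not contractible, $\vartheta$ takes all values modulo $2\pi$ as the quasi-momentum varies, which gives the length of the band. If $\Gamma$ is contractible, $\vartheta$ and $\N$ do not depend on the quasi-momentum, and Proposition \ref{red} gives the bound.\qed

\end{document}
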